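# Boundary Conditions That Preserve the Spectral Fluctuations of Rational Polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two assignments of Dirichlet and Neumann conditions to the edges of a rational polygon are shown to give the same fluctuating part of the spectral staircase, to within $O(\log k)$ in root mean square, whenever they differ by a character of the reflection group. Uniform Dirichlet and uniform Neumann conditions always form such a pair, although each fluctuates by at least $\sqrt k$. The bound concerns the exact eigenvalues, includes diffraction to all orders, and persists as $O(\log L)$ in windows of $L$ levels. For rational right triangles the criterion is also necessary: the eight boundary conditions form two classes, whose fluctuating parts differ by at least order $\sqrt k$.

PACS numbers: 05.45.Mt, 03.65.Sq

Semiclassical theories of level correlations [1] are built from classical data, and the classical flow in a billiard does not see the boundary conditions (BC). That the BC can nevertheless matter was observed in arithmetic triangles [2] and, in the plane, by Biswas [3]. Reference [3] compares two versions of the $(\pi/2,\pi/3,\pi/6)$ triangle: case (a), with three Dirichlet edges, and case (b), with Neumann legs and a Dirichlet hypotenuse. It traces their different rigidities to *quantum splitting*, in which two parts of one periodic family acquire opposite signs. It also argues that at corners $m\pi/n$ with $m>1$ the BC should usually have little effect on spectral measures.

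These arguments use the leading term of the trace formula [4], at times short compared with the Heisenberg time. So do the later periodic orbit evaluations of the level compressibility [5], which large numerical spectra match only approximately [6]. Rigorous treatments of diffraction in the trace formula deal with particular orbits at fixed time [7]. For the exact levels, the two-term Weyl law [8] gives the difference of the Neumann and Dirichlet staircases up to $o(k)$, where $k=\sqrt E$; see [9] for its use in comparing the two spectra. No estimate that treats the two remainders separately can go below $\sqrt k$.

We shall compare the spectra directly and obtain a logarithmic bound. We know of no earlier bound below $\sqrt k$ for a non-integrable polygon, apart from isospectral constructions.

Let $\Omega$ be a polygon with edges $e_i$ and angles in $\pi\mathbb Q$. Straight angles are allowed, so the BC may change along a side. A BC is a list $\epsilon$ of signs, with $\epsilon_i=+1$ for Neumann and $-1$ for Dirichlet. Let $N_\epsilon(E)$ count the levels up to $E$, and put

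$$\delta N_\epsilon(E)=N_\epsilon(E)-\frac{|\Omega|E}{4\pi}-\frac{\sqrt E}{4\pi}\sum_i\epsilon_i|e_i|,\qquad R(k)=\delta N_\epsilon(k^2)-\delta N_{\epsilon'}(k^2).\tag{1}$$

The linear reflections $s_i$ in the edges generate a dihedral group $\Gamma$ of order $2M$. We call $\epsilon$ and $\epsilon'$ *equivalent* if $\epsilon_i'=\chi(s_i)\epsilon_i$ for a character $\chi:\Gamma\to\{\pm1\}$. If $e_i$ makes the angle $\pi q_i/M$ with $e_1$, the BC equivalent to $\epsilon$ are $\pm\epsilon$ and, for even $M$, $\pm((-1)^{q_i}\epsilon_i)$. Below, $\langle\cdot\rangle$ is the average over $k^2\le E\le2k^2$, and constants $C$ are independent of $k$ and $L$.

**(I)** *If $\epsilon$ and $\epsilon'$ are equivalent, then for all $k\ge2$*

$$\int_k^{k+1}R(k')^2\,dk'\le C\log^2k.\tag{2}$$

*For every $m$, $|R|\le C_m\log^2k$ on $[k,k+1]$ outside a set of measure $C_mk^{-m}$. Moreover, at every energy,*

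$$|N_\epsilon+N_{-\epsilon}-N_{\epsilon'}-N_{-\epsilon'}|\le C.\tag{3}$$

**(II)** *Let $n_\epsilon$ be the number of levels in $(E,E+L]$. For equivalent BC and $2\le L\le k$,*

$$\langle|n_\epsilon-n_{\epsilon'}|\rangle\le C\log L.\tag{4}$$

The number variance is $\Sigma^2(L)=\langle(\delta N(E+L)-\delta N(E))^2\rangle$, and the rigidity $\Delta_3(L)$ is the mean square deviation of $\delta N$ from its best linear fit on $[E,E+L]$. Their square roots are seminorms of $\delta N$. Thus (2) gives, uniformly for $0<L\le k^2$,

$$\Big|\sqrt{\Sigma^2_\epsilon}-\sqrt{\Sigma^2_{\epsilon'}}\Big|+\Big|\sqrt{\Delta_{3,\epsilon}}-\sqrt{\Delta_{3,\epsilon'}}\Big|\le C\log k.\tag{5}$$

Since the mean spacing is $4\pi/|\Omega|$, Eq. (4) reaches the scale of the Heisenberg time. It shows that any limiting distribution of $(n_\epsilon-\langle n_\epsilon\rangle)/\sqrt L$, with $k\to\infty$ taken before $L\to\infty$, is shared by all equivalent BC.

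For the opposite direction, give a periodic orbit the sign $\prod\epsilon_i$, taken over its reflections. Let $a_\epsilon(l)$ be the total signed area of the oriented periodic families of length $l$ on the unfolded surface, repetitions included, divided by $2M$.

**(III)** *For any two BC,*

$$\liminf_{k_0\to\infty}\frac1{k_0}\int_{k_0}^{2k_0}\frac{R(k)^2}{k}\,dk\ \ge\ \frac1{4\pi^3}\sum_l\frac{(a_\epsilon(l)-a_{\epsilon'}(l))^2}{l^3}.\tag{6}$$

**(IV)** *Let $\Omega$ be a right triangle with acute angles $\pi j_1/M$ and $\pi j_2/M$, adjacent legs $e_1$ and $e_2$, and hypotenuse $e_3$. Put*

$$\iota(\epsilon)=\epsilon_1^{\,j_2}\epsilon_2^{\,j_1}\epsilon_3^{\,j_1+j_2}.\tag{7}$$

*If $\iota(\epsilon)=\iota(\epsilon')$, the two BC are equivalent. Otherwise the right side of (6) is positive.*

We begin the derivation by unfolding the billiard. Join the copies $\gamma\Omega$ and $\gamma s_i\Omega$ along $e_i$, for all $\gamma\in\Gamma$. This gives a translation surface $X$, whose vertices are cones with angles that are multiples of $2\pi$. Let $H$ be the operator defined by $\int|\nabla u|^2$ on the tuples $u_\gamma\in H^1(\Omega)$ with $u_{\gamma s_i}=\epsilon_iu_\gamma$ on $e_i$. These tuples are sections of a flat line bundle on $X$ minus its vertices. Points have zero capacity, so the space $\mathcal D$ of smooth sections vanishing near the vertices is dense in the form domain.

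The group $\Gamma$ permutes the copies and commutes with $H$. A section transforming by $\chi$ has $u_\gamma=\chi(\gamma)v$, with $v=\epsilon_i\chi(s_i)v$ on $e_i$. On such sections $H$ is the billiard with BC $\chi\epsilon$. Hence

$$N_{\chi\epsilon}(E)=\frac1{2M}\sum_{\gamma\in\Gamma}\chi(\gamma)\,\Xi_\gamma(E),\qquad \Xi_\gamma(E)=\mathrm{Tr}\,[\gamma\,\mathbf 1(H\le E)].\tag{8}$$

The term $\gamma=1$ cancels between equivalent BC. It remains to control the rotations and the reflections.

Two standard facts hold uniformly over all flat Hermitian line bundles. First, Neumann bracketing on a triangulation shows that $H$ has at most $C(1+E)$ levels below $E$. Second, $-\Delta$ on $\mathcal D$ has deficiency indices at most a fixed number $d$. Indeed, after separation of variables at a cone, only the finitely many angular momenta $|\nu|<1$ admit a singular square integrable solution (cf. [10]). So the closure of $\mathcal D$ in the graph norm has codimension at most $d$ in the domain of $H$.

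Consider the rotations first. We use the Cauchy–Riemann operator $Z=\partial_1+i\partial_2$. Its role on translation surfaces goes back to Forni [11], and Rohleder's comparison of Neumann and Dirichlet levels through vector fields [12] is related.

Integration by parts on $\mathcal D$ gives $\|Zu\|=\|\nabla u\|$. Thus $Z$ is closed on the form domain and $Z^*Z=H$. Let $\mathcal H_j$, $j\in\mathbb Z/M$, be the eigenspaces of the rotation by $2\pi/M$, labelled so that $Z$ maps $\mathcal H_j$ to $\mathcal H_{j+1}$. The nonzero spectrum of $ZZ^*$ on $\mathcal H_{j+1}$ is that of $H$ on $\mathcal H_j$.

Both $ZZ^*$ and $H$ are self-adjoint extensions of $-\Delta|_{\mathcal D}$, so their counting functions on $\mathcal H_{j+1}$ differ by at most $d$. In particular $\ker ZZ^*$ is finite dimensional. The counting functions of $H$ on the $M$ spaces $\mathcal H_j$ therefore agree up to $O(1)$. Summing them against roots of unity gives $\Xi_\gamma=O(1)$ for every rotation $\gamma\ne1$. Reflections cancel from $N_{\chi\epsilon}+N_{-\chi\epsilon}$, so (3) follows.

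Now let $\sigma$ be a reflection, and choose axes in which its mirror is horizontal. Let $\varphi_n$ be an orthonormal eigenbasis of $H$, with energies $E_n$ and parities $\sigma_n$. The generator $P=-i\partial_2$ of vertical translations reverses parity. It fails to commute with $H$ only through finitely many channels. To see this, note that

$$\omega(u,w)=(Hu,Pw)-(Pu,Hw)\tag{9}$$

is continuous in the graph norm and vanishes for $u\in\mathcal D$. Hence *$\omega$ has rank at most $d$*.

Take $k$ large and set

$$B=kP(H+k^2)^{-1},\qquad \Phi=(1+\delta^{-2}B^*B)^{-1},\qquad 0<\delta<1,$$

so that $\|B\|\le1$. For $0<y\le Y/2$, put

$$f(s)=\log\frac{s^2+Y^2}{s^2+y^2},\qquad \Lambda(s)=\frac{Y^2}{s^2+Y^2},$$

$$U(E)=\sum_n\sigma_nf(E-E_n),\qquad W(E)=\sum_n(\varphi_n,\Phi\varphi_n)\,\Lambda(E-E_n).$$

The central inequality is

$$|U(E)|\le d\log\Big(1+\frac{Y^2}{y^2\delta^2}\Big)+2\log(Y/y)\,W(E).\tag{10}$$

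To prove it, first compress $H$ and $B$ to the levels below some $E_{\max}$, and form $\Phi$ from the compressed $B$. Let $H_\pm$ be the even and odd blocks of $H$, and regard $B$ as a map from even to odd states. By (9), $H_-B-BH_+$ has rank at most $d$. (Matrices of this kind are said to have low displacement rank [13].) The same rank bound then holds for $T_-B-BT_+$, where

$$T_\pm=(H_\pm-E-iY)(H_\pm-E-iy)^{-1},\qquad T_\pm^*T_\pm=e^{f(H_\pm-E)}.$$

Write $F(A)=\log\det(1+\delta^{-2}A^*A)$. Since $\|BT_+\|\le Y/y$, interlacing of singular values gives

$$F(BT_+)\le F(T_-B)+d\log(1+Y^2/y^2\delta^2).$$

We have $e^{-f}=1-\tau\Lambda\le1$, with $\tau=1-y^2/Y^2$. Factoring $T_\pm$ out of the determinants yields

$$F(T_-B)\le\mathrm{Tr}f(H_--E)+F(B),$$

$$F(BT_+)=\mathrm{Tr}f(H_+-E)+F(B)+\log\det\big(1-\tau\,\Phi^{1/2}\Lambda(H_+-E)\Phi^{1/2}\big).$$

By concavity, $\log(1-\tau t)\ge t\log(1-\tau)$ on $[0,1]$. The last term is therefore at least $-2\log(Y/y)\,\mathrm{Tr}\,\Phi\Lambda(H_+-E)$. This bounds $U$ from above, and exchanging the parities bounds it from below. As $E_{\max}\to\infty$, the compressed $B$, $B^*$ and $\Phi$ converge strongly. Since $f(H-E)$ and $\Lambda(H-E)$ are trace class, (10) follows.

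The weight $W$ counts states that move almost parallel to the mirror, and we next show that these are few. Fix $r_0$ much smaller than the length of any geodesic joining two vertices or closing up. Let $\psi$ be smooth, real, even and supported in $(-r_0,r_0)$. Let $S=\hat\psi(P)$ be convolution with $\psi$ along vertical lines, where $\hat\psi(t)=\int\psi(s)e^{-its}ds$. For almost every $p\in X$ and all $\kappa\ge1$,

$$\sum_{E_n\le5k^2}|S\varphi_n(p)|^2\le Ck\|\psi\|^2,\tag{11}$$

$$\sum_{\kappa-1\le\sqrt{E_n}\le\kappa}|S\varphi_n(p)|^2\le C\big(\|\psi\|^2+\kappa^{-2}\|\psi''\|^2\big).\tag{12}$$

Each sum is the maximum of $|Su(p)|^2$ over unit vectors $u$ in the corresponding spectral subspace. Place $p$ at the origin. By moving horizontally away from the nearest vertex, we find a flat rectangle $[0,r_0]\times[-r_0,r_0]$, or its mirror image, that contains no vertex. Put $v(x)=\int\psi(t)u(x,t)\,dt$, so that $v(0)=Su(p)$. In $L^2(0,r_0)$,

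$$\|v\|\le\|\psi\|,\qquad\|v'\|\le\|\psi\|\|\nabla u\|,\qquad\|v''+\kappa^2v\|\le\|\psi\|\|(H-\kappa^2)u\|+\|\psi''\|.$$

Now (11) follows from $|v(0)|^2\le C(k\|v\|^2+k^{-1}\|v'\|^2)$. Likewise (12) follows from

$$|v(0)|^2\le C(\|v\|^2+\kappa^{-2}\|v''+\kappa^2v\|^2).$$

This last bound holds because, by variation of constants, $v$ differs in norm by at most $r_0\|v''+\kappa^2v\|/\kappa$ from a function $v(0)\cos\kappa x+c\sin\kappa x$.

To pass from $S$ to $\Phi$, take $\psi\ge0$ with unit integral, support in $(-r,r)$ and $\|\psi\|^2\le C/r$. Then $\|w-Sw\|\le r\|Pw\|$. Given a section $u$, let $w=k^2(H+k^2)^{-1}u$, so that $\|w\|\le\|u\|$ and $Pw=kBu$. For $E_n\le5k^2$,

$$|(\varphi_n,u)|\le6|(\varphi_n,w)|\le6\big(\|S\varphi_n\|\|u\|+rk\|Bu\|\big).$$

Choose $u=\Phi\varphi_n$, for which $\|u\|^2+\delta^{-2}\|Bu\|^2=(\varphi_n,\Phi\varphi_n)$. The Cauchy–Schwarz inequality gives

$$(\varphi_n,\Phi\varphi_n)\le36\big(\|S\varphi_n\|^2+(rk\delta)^2\big).\tag{13}$$

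Let $J=[k^2/2,4k^2]$. For $E\in J$, the levels above $5k^2$ contribute $O(Y^2/k^2)$ to $W$. We make two choices of parameters.

In the first, $Y=3k$, $r=r_0$ and $\delta=k^{-2}$. Then $\Lambda(E-E_n)\le C/(1+(\sqrt E-\sqrt{E_n})^2)$. Summing (12) over integers $\kappa$ and using (13), we get

$$W\le C\quad\text{on }J.\tag{14}$$

In the second, $Y=L\le k^{1/3}$, $r=L^2/k$ and $\delta=L^{-3}$. By (11), the sum of (13) over $E_n\le5k^2$ is at most $Ck^2/L^2$. Since $\int\Lambda=\pi L$,

$$\int_JW\,dE\le Ck^2/L.\tag{15}$$

We now recover the staircase from $U$. For $0\le L\le Y$, let $\theta$ be the indicator of $[-L,0)$, so that

$$\Xi_\sigma(E+L)-\Xi_\sigma(E)=\sum_n\sigma_n\theta(E-E_n).$$

Let $b$ be the Lorentzian smoothing of $\theta$ given by $\hat b=\hat\theta e^{-2y|t|}$. With $D=Y-y$ we have $\hat f=2\pi e^{-y|t|}(1-e^{-D|t|})/|t|$. Hence $b=K*f$, where

$$\hat K(t)=\frac{(e^{iLt}-1)\,\mathrm{sgn}(t)\,e^{-y|t|}}{2\pi i\,(1-e^{-D|t|})}.$$

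Expanding the denominator gives

$$K(s)=q(s+L)-q(s),\qquad q(s)=\frac1{2\pi^2}\sum_{j\ge0}\frac{s}{s^2+(y+jD)^2}.$$

Comparing this sum and its derivative with integrals gives $|q|\le C/(|s|+y)+C/Y$ and $|q'|\le C/s^2$. Therefore

$$|\hat K|\le C,\qquad\|K\|_1\le C\log(Y/y),\qquad|K(s)|\le CY/s^2\quad(|s|\ge2Y).\tag{16}$$

Because $\sum(1+E_n)^{-2}<\infty$, we may sum over the levels:

$$\sum_n\sigma_nb(E-E_n)=(K*U)(E).\tag{17}$$

For $k^2\le E\le2k^2$ and $Y\le3k$, the part of $U$ outside $J$ contributes only $O(1)$ to (17). Indeed, $\int f\le2\pi Y$ and $f(s)\le Y^2/s^2$, so the $n$th level contributes at most $CY^2/(k^4+(E-E_n)^2)$ to that part.

We can now prove (I). Make the first choice of parameters, with $y=k^{-m-4}$ and $m\ge5$. By (10) and (14), $|U|\le C_m\log k$ on $J$. On $I=[k^2,(k+1)^2]$, the $L^1$ bound in (16) gives $|K*U|\le C_m\log^2k$.

In root mean square on $I$, one logarithm is saved. The part of $U$ within $4Y$ of $k^2$ contributes $O(\log k)$ by Plancherel's theorem. The rest of $J$ contributes $O(\log k)$ pointwise, by the tail bound in (16).

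To remove the smoothing, delete from $I$ the points within $k^{-m-2}$ of a level. They form a set of measure $O(k^{-m})$. We have $|\theta-b|\le Cy/\mathrm{dist}(s,\{0,-L\})$ everywhere, and $|\theta-b|\le CyL/s^2$ for $|s|\ge2L$. So if $E$ and $E+L$ both lie in the remaining set, replacing $b$ by $\theta$ in (17) costs $O(1)$. On the deleted set we use $|\Xi_\sigma|\le Ck^2$.

Averaging over pairs of points of $I$ shows that $\Xi_\sigma$ differs from its mean on $I$ by $O(\log k)$ in root mean square. Off the deleted set the difference is $O(\log^2k)$. By (8), both assertions hold for $R-c_k$, where $c_k$ is the mean of $R$ on $[k,k+1]$.

It remains to bound $c_k$. Overlapping intervals give $|c_k-c_{k'}|\le C(1+|k-k'|)\log(k+k')$. Hence $c_k=(\rho*R)(k)+O(\log k)$ for any Schwartz function $\rho$ of unit integral. Take $\rho$ even, with $\hat\rho$ supported at very short times.

At such times, finite propagation speed expresses the wave trace of the billiard through the plane, half-planes and infinite wedges. By dilation, the area, edge and corner terms are even distributions, homogeneous in time of degrees $-2$, $-1$ and $0$. The first two are given by the method of images and are the transforms of the Weyl terms in (1). The third is a constant, which only shifts the staircase by a constant. Thus $\rho*R=O(1)$ and $c_k=O(\log k)$, which proves (I).

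For $L>k^{1/3}$, statement (II) follows from (I). For $L\le k^{1/3}$, make the second choice of parameters, with $y=1$. By (10) and (15), the restriction of $U$ to $J$ is a sum $U_1+U_2$ of functions supported in $J$, with

$$|U_1|\le C\log L,\qquad\|U_2\|_1\le Ck^2L^{-1}\log L.$$

Plancherel's theorem gives $\langle|K*U_1|\rangle\le C\log L$, and the $L^1$ bound gives $\langle|K*U_2|\rangle\le CL^{-1}\log^2L$. Finally $\|\theta-b\|_1\le C\log L$, so removing the smoothing costs $O(\log L)$ on average. With (8) this proves (4).

Statement (III) rests on the formula of Richens and Berry [4], in the following form. Let $k_n^2$ be the levels of the billiard, and let $h$ be real and even with $\hat h\in C_c^\infty(\mathbb R\setminus\{0\})$. Then

$$\sum_nh(k_n-k)=\sqrt{\frac k{2\pi^3}}\sum_l\frac{a_\epsilon(l)\hat h(l)}{\sqrt l}\cos\Big(kl-\frac\pi4\Big)+O(k^{7/16}).\tag{18}$$

The rigorous versions in [7] place conditions on the diffractive orbits, so we include a proof. By the estimates above, the terms $\gamma\ne1$ in (8) contribute $O(\log k)$. It suffices to evaluate $\mathrm{Tr}\,g(H)$ for

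$$g(E)=\int\alpha(t)e^{-ikt}\cos(t\sqrt E)\,dt,$$

with $\alpha$ in a bounded subset of $C_c^\infty(0,l_0)$. Every such $g$ equals $kg_1'$ for a function $g_1$ of the same kind, namely the one with amplitude $2(\alpha'-ik\alpha)/kt$.

Replace $\nabla$ by $\nabla-i\mathbf s$, with $\mathbf s\in\mathbb R^2$. This gives another flat bundle, so (9) and (12) hold uniformly in $\mathbf s$. Let $A=\phi(P/\mu)g(H)$, where $\mu=k^{9/16}$ and $\phi$ is the Fourier transform of a compactly supported finite measure. Since $A$ has finite range,

$$\mathrm{Tr}A_{\mathbf s}=\sum_{\mathbf v}e^{i\mathbf s\cdot\mathbf v}\,\mathrm{Tr}_{\mathbf v}A$$

is a finite sum over the displacements $\mathbf v$ of loops of bounded length. Here $\mathrm{Tr}_{\mathbf v}A=\int_XA(p+\mathbf v,p)\,dp$, with the kernel taken on the cover of $X$ on which the flat coordinates are single valued. Each coefficient is a mean value over $\mathbf s$, so bounds uniform in $\mathbf s$ pass to it. Fix $\mathbf v$ and choose axes in which $v_2=0$.

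For $G=(H-z)^{-1}$ we have $\partial G/\partial s_2=2PG^2+2[G,P]G$. By (9), the last term has trace norm at most $4d\|PG\|\|G\|$. For $z=k^2+k\zeta$ this is at most $C(1+|\zeta|)/(k|\mathrm{Im}\,\zeta|^2)$. After a cutoff at negative energies, $g_1(k^2+k\,\cdot)$ is bounded in Schwartz space. The Helffer–Sjöstrand formula [14] therefore gives

$$\partial g_1(H)/\partial s_2=-2Pg_1'(H)+O(1)$$

in trace norm.

Suppose $\phi(x)=x\phi_1(x)$. The coefficient of $e^{i\mathbf s\cdot\mathbf v}$ in $\partial_{s_2}\mathrm{Tr}[\phi_1(P/\mu)g_1(H)]$ vanishes, because $v_2=0$. Thus

$$\mathrm{Tr}_{\mathbf v}[\phi(P/\mu)g(H)]=-\frac k{2\mu^2}\mathrm{Tr}_{\mathbf v}[\phi_1'(P/\mu)g_1(H)]+O(k/\mu).\tag{19}$$

Choose a real even $\psi\in C_c^\infty$ with $\hat\psi(x)=1+O(x^{40})$, and take $\phi=1-\hat\psi^2$. Each use of (19) gains $k^{-1/8}$, and the trivial bound on the trace is $Ck^2$. After sixteen steps,

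$$\mathrm{Tr}_{\mathbf v}\,g(H)=\mathrm{Tr}_{\mathbf v}[Sg(H)S]+O(k^{7/16}),\qquad S=\hat\psi(P/\mu).$$

By (12), the integrand of the last trace is $O(\mu+\mu^5/k^2)=O(k^{13/16})$. Call $p$ bad if the rectangle $|x_1|\le l_0+1$, $|x_2|\le k^{-3/8}$ cannot be developed around $p$ without meeting a vertex. Bad points are reached from the vertices by vectors in this rectangle. They have area $O(k^{-3/8})$ and contribute $O(k^{7/16})$.

At any other $p$, insert a cutoff $c(\sqrt H/k)$, with $c\in C_c^\infty(1/2,2)$ equal to one near $1$. This costs $O(k^{-\infty})$. To the same accuracy, by finite propagation speed, $c(\sqrt H/k)S\delta_p$ is the planar packet with Fourier transform $c(|\xi|/k)\hat\psi(\xi_2/\mu)$. Its vertical velocities are of order $\mu/k=k^{-7/16}$. Integration by parts in $\xi_2$ shows that, up to time $l_0$, its planar evolution is $O(k^{-\infty})$ with all derivatives for $|x_2|\ge k^{-3/8}/2$. Cutting it off to the rectangle and applying Duhamel's formula shows that it is also the true evolution, up to $O(k^{-\infty})$.

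The integrand at such a $p$ is therefore negligible unless the straight path of displacement $\mathbf v$ from $p$ closes. If it closes, the integrand is the sign of the orbit times the planar kernel. In that kernel, the integration by parts (19), now without remainder, removes $S$ at a cost $O(1)$. What is left is

$$\frac1{2\pi}\int_0^\infty g(\lambda^2)J_0(\lambda|\mathbf v|)\,\lambda\,d\lambda .$$

This is negligible for $\mathbf v=0$, since $\alpha$ vanishes near $t=0$. Otherwise it is $O(\sqrt k)$, so the bad points may be restored to the families. Inserting the asymptotic form of $J_0$ and dividing by $2M$ gives (18).

To deduce (III), let $\eta\in C_c^\infty(1,2)$ with $0\le\eta\le1$. Up to $O(k_0^{-\infty})$, the function $\eta(k/k_0)k^{-1/2}e^{ikl}$ contains only frequencies near $l$. Its pairing with $R$ is thus determined by (18), with $\hat h=1$ near $l$. It follows that the $\eta$-weighted Fourier coefficients of $R/\sqrt k$ at the orbit lengths converge to those of

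$$\frac1{\sqrt{2\pi^3}}\sum_l\frac{a_\epsilon(l)-a_{\epsilon'}(l)}{l^{3/2}}\sin\Big(kl-\frac\pi4\Big).$$

Bessel's inequality for finitely many lengths, followed by $\eta\to1$, gives (6).

The same argument applies to a single $\delta N_\epsilon$. For uniform BC all signs are positive, and every rational polygon has a periodic family [15]. So the Dirichlet and Neumann remainders are each at least of order $\sqrt k$ in root mean square, while their difference obeys (2).

Equation (18) also shows that the mean square of its left side, divided by $k$, tends to $(4\pi^3)^{-1}\sum_la_\epsilon(l)^2\hat h(l)^2/l$. This lies strictly below the Dirichlet value exactly when some length with $\hat h(l)\ne0$ carries families of both signs. The reduction by quantum splitting proposed in [3] thus holds for the exact levels, over any fixed range of orbit lengths.

Let us now specialize to right triangles and prove (IV). Here $j_1+j_2=M/2$, and $j_1,j_2$ are coprime because the three reflections generate $\Gamma$. The rotation $-1$ belongs to $\Gamma$, and $Q=X/\{\pm1\}$ consists of $M$ triangles. It has one point $V_1$ of cone angle $j_1\pi$, one point $V_2$ of angle $j_2\pi$, and $j_1+j_2$ points of angle $\pi$ coming from the right angle. By the Gauss–Bonnet theorem, $Q$ is a sphere.

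Suppose that a regular closed geodesic on $Q$ separates $V_1$ from $V_2$. It is simple, and it lifts to a closed orbit on $X$. By Gauss–Bonnet again, the disc containing $V_1$ contains $j_1$ of the right-angle points. The sign of the orbit is the product of the signs of small loops about the enclosed vertices, namely

$$(\epsilon_1\epsilon_3)^{j_1+j_2}(\epsilon_1\epsilon_2)^{j_1}=\iota(\epsilon).$$

To show that such a geodesic exists, we use two results from Teichmüller dynamics. First, the closure of the $SL(2,\mathbb R)$ orbit of $Q$, with $V_1$ and $V_2$ marked, carries an ergodic invariant probability measure $\nu$ [16]. Second, consider any ergodic invariant probability measure on flat spheres of unit area with cone angles $m_i\pi$. The expected total area of the cylinders of circumference below $l$ is $\pi c\,l^2$, where

$$c=\frac1{8\pi^2}\sum_i\Big(\frac4{m_i}-m_i\Big).\tag{20}$$

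This is Theorem 3 of Eskin, Kontsevich and Zorich [17], whose regularity hypotheses always hold [18]. Marked regular points have $m_i=2$ and affect neither side.

Assume that $Q$ has no separating closed geodesic. Having one is an open and invariant condition, so no surface in the orbit closure has one. Pass to the double covers branched at $V_1$ and $V_2$. They are again spheres, and they carry the image of $\nu$. Every cylinder lifts to two copies of itself, so rescaling to unit area gives $\tilde c=2c$.

On the other hand, the covers have cone angles $2j_1\pi$ and $2j_2\pi$, together with $2(j_1+j_2)$ points of angle $\pi$. Equation (20) then gives

$$8\pi^2(2c-\tilde c)=\frac6{j_1}+\frac6{j_2}>0,$$

which is a contradiction. There is therefore a periodic family of sign $\iota(\epsilon)$.

The map $\iota$ is a nontrivial homomorphism on the eight sign patterns, so its kernel has four elements. Each of the four characters of $\Gamma$ gives every closed orbit on $X$ the sign $+1$, so they make up this kernel. Equal values of $\iota$ thus mean equivalent BC. If the values differ, one BC gives all families the sign $+1$, while the other gives at least one family the sign $-1$. Then $a_\epsilon(l)\ne a_{\epsilon'}(l)$ at the length of that family, which proves (IV).

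The two rational triangles of [3] have $(j_1,j_2)=(2,1)$ and $(2,3)$, and in both $\iota=\epsilon_1\epsilon_3$. Cases (a) and (b) lie in opposite classes. Each of the other six BC reproduces the fluctuations of (a) or of (b) to within (2)–(5).

The same two classes occur in the $(\pi/2,2\pi/7,3\pi/14)$ triangle, where neither acute angle has the form $\pi/n$. A change of class there alters $\delta N$ at order $\sqrt k$. Whether it also alters the smoothed variance depends on coincidences of lengths, as explained above.

To summarize, boundary conditions on a rational polygon that differ by a character of its reflection group have the same spectral fluctuations up to logarithmic terms, from windows of many mean spacings to the whole spectrum. The reason is that momentum commutes with the Hamiltonian up to finite rank, so that no sum over diffractive orbits is needed. For right triangles we have shown that no other pair of BC has this property.

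For general polygons, (III) supplies the converse whenever some signed area differs. Some such hypothesis is needed, since congruent BC on a symmetric polygon can be inequivalent. We have not decided the remaining inequivalent cases, and our bounds do not address nearest neighbour spacings or irrational polygons.
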